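\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\too}{\longrightarrow}
\newcommand{\ox}{\otimes}
\newcommand{\git}{/\!\!/}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
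\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title[Torelli theorem and subquadratic growth]{Torelli theorem for
biholomorphisms of subquadratic growth between moduli spaces of
connections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The moduli spaces of holomorphic $G$--connections on two compact
Riemann surfaces of the same genus are always biholomorphic. We prove
that the surfaces are isomorphic as soon as some biholomorphism has
Nevanlinna characteristic $o(R^2)$ along affine lines of connections.
This holds in every genus $g\geq 2$ and for every nonabelian connected
reductive group $G$. It strengthens the Torelli theorem of Biswas and
Mu\~noz, which concerns algebraic isomorphisms. The growth condition is
optimal, because isomonodromy maps have characteristic $O(R^2)$. Along
diagonal lines we compute the least possible coefficient of $R^2$ from
the period matrices of the two surfaces.

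We also prove that, apart from some cases in genus two, the algebraic
local ring at any one reducible connection determines the unpolarized
Jacobian. In genus two such a local ring need not determine the curve.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a compact connected Riemann surface $X$ of genus $g\geq 2$ and a
connected reductive complex group $G$. Write $\cM_X(G)$ for the moduli
space of pairs $(E,D)$, where
\begin{itemize}
\item $E$ is a topologically trivial holomorphic principal $G$--bundle
on $X$, and
\item $D$ is a holomorphic connection on $E$.
\end{itemize}
For $\SL(r,\CC)$ and $\GL(r,\CC)$ the topological condition is
automatic.

As a complex space, the quasiprojective variety $\cM_X(G)$ depends only
on $G$ and $\pi_1(X)$. So a diffeomorphism $Y\to X$ of Riemann surfaces
gives a biholomorphism $\cM_X(G)\to\cM_Y(G)$, which we call an
\textit{isomonodromy map}. In contrast, Biswas and Mu\~noz \cite{BM2}
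proved that an \textit{algebraic} isomorphism $\cM_X(G)\to\cM_Y(G)$
exists only if $X\cong Y$, when $G$ is $\SL(r,\CC)$ or $\GL(r,\CC)$,
$r\geq 2$, $g\geq 3$ and $(g,r)\neq(3,2)$. Our aim is to find the rate
of growth at which the first behavior gives way to the second.

For a quasiprojective variety $V\subset\PP^N$ and a holomorphic map
$f:\CC\to V$, let
\[
\sT(f,R)\,=\,\int_0^R\frac{ds}{s}\int_{|t|<s}f^*\omega_{\rm FS}
\]
be the Nevanlinna characteristic. Its order of magnitude does not depend
on the embedding. A \textit{line} in $\cM_X(G)$ is a map
\[
\ell(t)\,=\,(E,\,D+t\theta)\,,\qquad
0\neq\theta\in H^0(X,\,\ad(E)\ox K_X)\,.
\]
The line is \textit{diagonal} if $E$, $D$ and $\theta$ are induced from
a maximal torus $T\subset G$.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be compact connected Riemann surfaces of genus at least
two, and let $G$ and $G'$ be nonabelian connected reductive groups.
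Suppose that $F:\cM_X(G)\to\cM_Y(G')$ is a biholomorphism such that
\begin{equation}\label{eq:growth}
\liminf_{R\to\infty}\ \sT(F\circ\ell,R)/R^2\,=\,0
\end{equation}
for every diagonal line $\ell$. Then $X$ is isomorphic to $Y$.
\end{theorem}

An algebraic isomorphism has $\sT(F\circ\ell,R)=O(\log R)$, so Theorem
\ref{thm:main} contains the two main theorems of \cite{BM2} and extends
them to all $g,r\geq 2$. There are also transcendental biholomorphisms
satisfying \eqref{eq:growth}; see Remark \ref{rem:examples}.

The exponent $2$ cannot be improved, and the theorem has an exact
quantitative form. To state it, take $G'=G$, and put
$\Lambda=\Hom(\CC^*,T)$ and $J_Y={\rm Pic}^0(Y)$. We will see that any
biholomorphism $F$ takes a diagonal line $\ell$ to a holomorphic family
of $T$--connections on $Y$. The underlying $T$--bundles trace out an
entire curve in the abelian variety $J_Y\ox\Lambda$. Let $a_\ell(R)$ be
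its area over the disc $|t|<R$, and define
\[
\sigma(F)\,=\,\sup_{\ell\ {\rm diagonal}}\ \lim_{R\to\infty}
\frac{a_\ell(R)}{\pi R^2\,\|\theta\|^2}\ \in\,[0,\infty]\,.
\]
The area and the norm both come from the $L^2$ norm on harmonic
one--forms and a Weyl invariant inner product on $\Lambda\ox\RR$. Let
$d(X,Y)$ be the least Kobayashi distance in Siegel space between a
period matrix of $X$ and one of $Y$; see \eqref{eq:d} for the
normalization. Let $\overline Y$ be the conjugate Riemann surface.

\begin{theorem}\label{thm:sharp}
Let $X$ and $Y$ have the same genus $g\geq 2$, and let $G$ be
nonabelian.
\begin{enumerate}
\item Every isomonodromy map $F:\cM_X(G)\to\cM_Y(G)$ satisfies
$\sT(F\circ\ell,R)=O(R^2)$ on every line $\ell$, diagonal or not.
\item As $F$ runs over all biholomorphisms $\cM_X(G)\to\cM_Y(G)$,
\[
\min_F\,\sigma(F)\,=\,
\min\{\,\sinh^2 d(X,Y)\,,\ \cosh^2 d(X,\overline Y)\,\}\,,
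\]
and the minimum is attained by an isomonodromy map.
\end{enumerate}
\end{theorem}

One may instead keep the isomorphism algebraic and ask for it only near
one point. Call a point of $\cM_X(G)$ \textit{reducible} if it comes
from a proper Levi subgroup. For $\SL(r,\CC)$ and $\GL(r,\CC)$ these are
exactly the singular points.

\begin{theorem}\label{thm:local}
Let $X,Y,G,G'$ be as in Theorem \ref{thm:main}. If $X$ has genus two,
assume that the Lie algebra of $G$ has no ideal isomorphic to
$\mathfrak{sl}_2$. Suppose that the algebraic local ring of $\cM_X(G)$
at a reducible point is isomorphic, as a $\CC$--algebra, to the local
ring of $\cM_Y(G')$ at some point. Then $J_X\cong J_Y$ as unpolarized
abelian varieties. In particular there are only finitely many
possibilities for $Y$, and $Y\cong X$ if $J_X$ has Picard number one.
\end{theorem}

The proofs in \cite{BM2}, and in the earlier paper \cite{BM1} on
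logarithmic connections, use mixed Hodge structures, which a
biholomorphism need not respect. We use no result from those papers.
Analytic Torelli theorems were obtained in \cite{BGHL} and \cite{BGH}
for the Deligne--Hitchin moduli space, a larger space which also
contains the moduli space of Higgs bundles. Our starting point comes
from Biswas and Hoffmann \cite{BH}. In the projective moduli space of
principal bundles, they recognize the strictly semistable locus by its
singularities, and then recover the curve using Levi subgroups. Sections
\ref{sec:abelian} and \ref{sec:torelli} adapt that idea. The operator
estimate in Section \ref{sec:growth} follows a method familiar from the
counting of scattering poles \cite{Zw}. A conclusion like that of
Theorem \ref{thm:local} was reached by Hoffmann and Reede \cite{HR} for
rank two bundles in genus two, from a birational map preserving the
Brauer class.

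Section \ref{sec:two} treats local rings for $\SL(2,\CC)$ in genus two,
and shows that there they do not always determine the curve. Whether
this can also happen in the range of Theorem \ref{thm:local} is left
open.

\section{Preliminaries}\label{sec:prelim}

Put $\Gamma=\pi_1(X)$ and $H_X=H^1(X,\ZZ)$, and let $\omega_X$ be the
cup product form on $H_X$. The center, derived group and Lie algebra of
$G$ are $Z(G)$, $G_\der$ and $\fg$. We will use the following known
facts.

\begin{itemize}
\item[(a)] Monodromy is a biholomorphism, functorial in $G$, from the
moduli space of $G$--connections to $\Hom(\Gamma,G)\git G$
\cite[\S 9]{Si}. The points of this space are the conjugacy classes of
\textit{reductive} representations, meaning those whose image has
reductive Zariski closure.

\item[(b)] The topologically trivial representations form one connected
component of $\Hom(\Gamma,G)$ \cite{Li}, and it is normal \cite{HSS}.
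Hence $\cM_X(G)$ is irreducible and normal. (These references treat
semisimple groups. In general $\Hom(\Gamma,G)$ is an \'etale locally
trivial bundle over the torus $\Hom(\Gamma,G/G_\der)$ with fiber
$\Hom(\Gamma,G_\der)$, and $\pi_1(G_\der)$ injects into $\pi_1(G)$.)

\item[(c)] For a connected reductive subgroup $L\subset G$, the morphism
$\cM_X(L)\to\cM_X(G)$ is finite. Indeed, it is proper with finite fibers
by (a) and \cite{Vi}.

\item[(d)] Let $\rho$ be reductive, with centralizer $Z_\rho\subset G$,
and put
\[
Q_\rho\,=\,\{\xi\in H^1(\Gamma,\fg)\,\mid\,[\xi,\xi]=0\}\,.
\]
A neighborhood of $\rho$ in $\cM_X(G)$ is biholomorphic to a
neighborhood of the origin in $Q_\rho\git Z_\rho$. Their preimages in
$\Hom(\Gamma,G)$ and in $G\times^{Z_\rho}Q_\rho$ are equivariantly
biholomorphic. This is the theorem of Goldman and Millson combined with
Luna's slice theorem; see \cite{GM}, \cite[\S 10]{Si} and \cite{HSS}.
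\end{itemize}

\begin{remark}\label{rem:levi}
Let $L\subset G$ be a Levi subgroup. A flat $L$--bundle which is
topologically trivial as a $G$--bundle is topologically trivial. In fact
its class in $\pi_1(L)$ is torsion, while the kernel of
$\pi_1(L)\to\pi_1(G)$ is freely generated by the simple coroots outside
$L$. Also, $\cM_X(L)$ contains representations with Zariski dense image
in $L$, because $\Gamma$ maps onto the free group of rank two and $L$ is
connected. The centralizer in $G$ of such a representation is $Z(L)$.
\end{remark}

Put $B_X=\cM_X(T)$. Sending a harmonic form $\xi$ to the flat connection
$d+\xi$ identifies
\begin{equation}\label{eq:B}
B_X\,=\,(H^1(X,\CC)\ox\Lambda)\,/\,(2\pi\sqrt{-1}\,H_X\ox\Lambda)\,.
\end{equation}
So $B_X$ is biholomorphic to a power of $\CC^*$, and
$\pi_1(B_X)=H_X\ox\Lambda$. The algebraic map $q_X:B_X\to J_X\ox\Lambda$
which forgets the connection is induced by $\xi\mapsto\xi^{0,1}$. The
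diagonal lines are the images of the lines $t\mapsto\xi+t\theta$ with
$\theta\in H^{1,0}(X)\ox\Lambda$.

We need two standard properties of the characteristic
\cite[Ch.\ 2]{NW}. If $f=[1:f_1:\cdots:f_N]$, then $1+\sT(f,R)$ and
$1+\sum_i\sT(f_i,R)$ are bounded by constant multiples of each other. If
a meromorphic function $h$ on $\CC$ is algebraic over the field generated
by meromorphic functions $h_1,\ldots,h_k$, then
\begin{equation}\label{eq:alg}
\sT(h,R)\,=\,O\Big(1+\sum_i\sT(h_i,R)\Big)\,.
\end{equation}
Applying them to the function field of the Zariski closure of $f(\CC)$
gives the following.

\begin{lemma}\label{lem:nev}
Let $\phi:V\to V'$ be a morphism of quasiprojective varieties, and let
$f:\CC\to V$ be holomorphic. Then $\sT(\phi\circ f,R)=O(1+\sT(f,R))$. If
$\phi$ is finite, then also $\sT(f,R)=O(1+\sT(\phi\circ f,R))$.
\end{lemma}

\section{The abelian locus of the moduli space}\label{sec:abelian}

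From now on $G$ is nonabelian. A \textit{maximal Levi subgroup} is a
Levi factor of a maximal proper parabolic subgroup. Let
$\Sigma\subset\cM_X(G)$ be the set of reducible points. By (c) and
Remark \ref{rem:levi} it is a closed subvariety, the union of the images
of $\cM_X(L)$ for the maximal Levi subgroups $L$. A reductive
representation $\rho$ lies in $\Sigma$ if and only if $Z_\rho/Z(G)$ is
infinite. Let $\Sigma^o\subset\Sigma$ be the constructible subset where
$Z_\rho=Z(L)$ for some maximal Levi subgroup $L$.

\begin{lemma}\label{lem:sigma}
The subset $\Sigma^o$ is open and dense in $\Sigma$. The variety
$\Sigma$ is the closure of the set of points at which either $\cM_X(G)$
is not locally a quotient of a manifold by a finite group, or its
singular locus has codimension two.
\end{lemma}

\begin{proof}
By Poincar\'e duality, $[\xi,\xi]$ is the moment map for the action of
$Z_\rho$ on $H^1(\Gamma,\fg)$. If $\rho\notin\Sigma$, this map is zero.
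By (d), the germ at $\rho$ is then the quotient of $H^1(\Gamma,\fg)$ by
the finite group $Z_\rho/Z(G)$. A noncentral $z\in Z_\rho$ gives a
decomposition $\fg=\fg^z\oplus{\mathfrak m}$ of $\Gamma$--modules, with
$\dim{\mathfrak m}\geq 2$. Its fixed space has codimension
\[
\dim H^1(\Gamma,{\mathfrak m})\,\geq\,(2g-2)\dim{\mathfrak m}\,\geq\,4\,.
\]
So neither property in the lemma holds at $\rho$.

Now let $Z_\rho=Z(L)$ with $L$ a maximal Levi subgroup. Then $\rho$
takes values in $L$, and $Z(L)/Z(G)\cong\CC^*$. Write
$\fg=\fl\oplus\fn\oplus\fn^*$ according to the sign of the weights of
this $\CC^*$. As $\fn$ and $\fn^*$ have no $\Gamma$--invariants,
$H^1(\Gamma,\fn)$ and $H^1(\Gamma,\fn^*)$ are dual spaces of dimension
\begin{equation}\label{eq:n}
n\,=\,(2g-2)\dim\fn\,.
\end{equation}
Take dual coordinates $v_i$, $w_i$ on them, of weights $k_i>0$ and
$-k_i$. By (d), the germ at $\rho$ is that of
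\begin{equation}\label{eq:model}
H^1(\Gamma,\fl)\times C\,,\qquad
C\,=\,\Big\{\sum_{i=1}^n k_iv_iw_i=0\Big\}\git\CC^*\,.
\end{equation}
Both $\Sigma$ and $\Sigma^o$ correspond to $H^1(\Gamma,\fl)\times\{0\}$,
which has codimension $2n-2$. Hence $\Sigma^o$ is open in $\Sigma$, and
it is dense by Remark \ref{rem:levi}.

If $n=2$, then $C$ is the quadric cone of dimension two, and the second
property holds. Let $n\geq 3$. The part of the quadric in
\eqref{eq:model} where $v\neq 0$ and $w\neq 0$ fibers over
$\CC^n\setminus\{0\}$ with fiber $\CC^{n-1}\setminus\{0\}$, so it is
$2$--connected. The group $\CC^*$ acts on it with finite stabilizers and
quotient $C\setminus\{0\}$. Therefore
\begin{equation}\label{eq:H2}
H^2(\Omega\setminus\Sigma,\QQ)\,\cong\,H^2(B\CC^*,\QQ)\,=\,\QQ
\end{equation}
for small conical neighborhoods $\Omega$ of $\rho$. If $\Omega$ had only
finite quotient singularities, it would be a rational homology manifold.
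Removing $\Sigma$ would then leave $H^2(\Omega,\QQ)=0$ unchanged. So the
first property holds.
\end{proof}

The \textit{abelian locus} $A_X\subset\cM_X(G)$ is the image of $B_X$.

\begin{lemma}\label{lem:branches}
The variety $A_X$ is the closure of the set of points at which $\Sigma$
has the largest number of local analytic branches.
\end{lemma}

\begin{proof}
Consider the finite surjective morphism
\begin{equation}\label{eq:norm}
\coprod_L\ \cM_X(L)/(N_G(L)/L)\,\too\,\Sigma\,,
\end{equation}
where $L$ runs over the maximal Levi subgroups up to conjugacy. Its
fiber over $\rho$ is the set of $Z_\rho$--conjugacy classes of maximal
Levi subgroups containing $\rho(\Gamma)$. Over $\Sigma^o$ there is just
one such subgroup, the centralizer of the identity component of
$Z_\rho$. The source of \eqref{eq:norm} is normal, and each of its
components meets the preimage of $\Sigma^o$. So \eqref{eq:norm} is the
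normalization, and its fiber over $\rho$ counts the branches at $\rho$.

Let $b$ be the number of maximal Levi subgroups containing $T$. Their
connected centers generate $T$, so their intersection is $T$. Given
$\rho\in\Sigma$, let $M$ be the centralizer in $G$ of a maximal torus of
$Z_\rho$. Then $\rho(\Gamma)\subset M$, and after conjugating $\rho$ we
have $T\subset M$. If a maximal Levi subgroup contains $\rho(\Gamma)$,
its connected center is a torus in $Z_\rho$, so some $Z_\rho$--conjugate
of the subgroup contains $M$. Thus there are at most $b$ branches at
$\rho$. Equality forces $M=T$, and hence $\rho\in A_X$.

Conversely, if $\rho(\Gamma)$ is Zariski dense in $T$, then $Z_\rho=T$
and there are exactly $b$ branches. Such representations are dense in
$A_X$.
\end{proof}

Let $W$ be the Weyl group. For a reflection $s\in W$, choose a generator
$\lambda_s$ of $\{\lambda\in\Lambda\mid s\lambda=-\lambda\}$. It induces
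a morphism $j_s:\cM_X(\CC^*)\to\cM_X(G)$. By \eqref{eq:B}, the elements
of $H^2(\cM_X(\CC^*),\QQ)$ are the alternating forms on $H_X\ox\QQ$.

\begin{lemma}\label{lem:pol}
The image of $j_s^*:H^2(\cM_X(G),\QQ)\to H^2(\cM_X(\CC^*),\QQ)$ is
$\QQ\,\omega_X$.
\end{lemma}

\begin{proof}
Replacing $\lambda_s$ by a nonzero multiple only rescales $j_s^*$. So we
may replace it by a coroot, which factors through a homomorphism
$\SL(2,\CC)\to G$.

Let $\beta$ be in the image, and let $P\subset H_X$ be a primitive
isotropic sublattice of rank two. The mapping class group maps onto
${\rm Sp}(H_X)$, which is transitive on such sublattices. Hence $P$ is
the pullback of $H^1(F_2,\ZZ)$ under a surjection from $\Gamma$ to the
free group $F_2$. The restriction of $j_s$ to the subtorus $P\ox\CC^*$
therefore factors through
\[
\Hom(F_2,\SL(2,\CC))\git\SL(2,\CC)\,\cong\,\CC^3\,.
\]
So $\beta$ vanishes on $P$. It follows that every vector of $H_X\ox\QQ$
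is an eigenvector of $\omega_X^{-1}\beta$, and thus
$\beta\in\QQ\,\omega_X$.

To see that the image is nonzero, embed $G$ in $\GL(N,\CC)$. Consider
the line $\det R\Gamma(X,E^*\ox E)$ attached to a connection $(E,D)$ of
rank $N$. Let $E=\bigoplus E_i\ox V_i$, with the $E_i$ distinct
irreducible connections. Its automorphism group $\prod\GL(V_i)$ acts on
this line by
\[
\prod_{i,j}\det(V_i^*\ox V_j)^{\chi(E_i^*\ox E_j)}\,.
\]
This character is trivial, since all degrees are zero and so the
exponent is symmetric in $i,j$. By Kempf's descent lemma
\cite[Th\'eor\`eme 2.3]{DN} these lines form a line bundle on
$\cM_X(\GL(N,\CC))$. Let $m_1,\ldots,m_N$ be the weights of the coroot
on $\CC^N$; they are not all equal. The pullback of the line bundle to
$\cM_X(\CC^*)$ has first Chern class $-\sum_{i,j}(m_i-m_j)^2$ times the
theta class of $J_X$, which is nonzero.
\end{proof}

Objects attached to $G'$ will carry a prime, and $B_Y=\cM_Y(T')$.

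\begin{proposition}\label{prop:lift}
Any biholomorphism $F:\cM_X(G)\to\cM_Y(G')$ maps $A_X$ onto $A_Y$, and
its restriction lifts to a biholomorphism $\widetilde F:B_X\to B_Y$,
unique up to $W'$. There is a bijection $s\mapsto s'$ between the
reflections of $W$ and those of $W'$, and there are isomorphisms
$u_s:H_X\to H_Y$, such that on fundamental groups
\begin{equation}\label{eq:us}
\widetilde F_*(h\ox\lambda_s)\,=\,u_s(h)\ox\lambda_{s'}\,,
\qquad u_s^*\omega_Y\,=\,\pm\,\omega_X\,.
\end{equation}
\end{proposition}

\begin{proof}
Lemmas \ref{lem:sigma} and \ref{lem:branches} describe $A_X$ in terms of
the complex space $\cM_X(G)$ alone, so $F(A_X)=A_Y$. The morphism
$B_X/W\to A_X$ is finite and bijective, so it is the normalization.
Hence $F$ induces a biholomorphism $B_X/W\to B_Y/W'$.

Each nontrivial element of $W$ has fixed locus of codimension at least
$2g$ in $B_X$. Therefore the smooth locus of $B_X/W$ is the image of the
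locus where $W$ acts freely. Its fundamental group is an extension of
$W$ by $H_X\ox\Lambda$, on which $W$ acts faithfully. The subgroup
$H_X\ox\Lambda$ consists of the elements with finitely many conjugates,
so it is carried onto $H_Y\ox\Lambda'$. We thus get a lift between the
free loci. This lift and its inverse extend across codimension two,
because $B_X$ and $B_Y$ are powers of $\CC^*$. This gives $\widetilde F$,
and $\widetilde FW\widetilde F^{-1}=W'$.

For $1\neq w\in W$, the rank of $w-1$ on $H_X\ox\Lambda$ is smallest
exactly when $w$ is a reflection. So $s'=\widetilde Fs\widetilde F^{-1}$
is a reflection whenever $s$ is. Comparing the $(-1)$--eigenlattices of
$s$ and $s'$ gives $u_s$. As $B_Y$ is aspherical, $F\circ j_s$ is
homotopic to the composition of $j_{s'}$ with the map
$\cM_X(\CC^*)\to\cM_Y(\CC^*)$ defined by $u_s$. Lemma \ref{lem:pol} now
shows that $u_s^*\omega_Y$ is a rational multiple of $\omega_X$. Both
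forms are unimodular, so the multiple is $\pm1$.
\end{proof}

\section{Growth of isomonodromy maps}\label{sec:growth}

\begin{lemma}\label{lem:resolvent}
Let $K$ be a compact operator on a Hilbert space, with singular values
$\mu_j\leq c\,j^{-1/2}$. For all vectors $v,w$, the meromorphic function
$h(t)=\langle(1+tK)^{-1}v,w\rangle$ satisfies $\sT(h,R)=O(R^2)$.
\end{lemma}

\begin{proof}
Fix $R\geq 1$. Split the singular value expansion as $K=K'+K''$, where
$K'$ contains the terms with $\mu_j>1/(2R)$. Then $K'$ has rank at most
$4c^2R^2$, and $\|K''\|\leq 1/(2R)$. For $|t|\leq R$ we have
\[
1+tK\,=\,(1+tK'')(1+S(t))\,,\qquad S(t)\,=\,t(1+tK'')^{-1}K'\,.
\]
The trace norm of $S(t)$ satisfies
\[
\|S(t)\|_1\,\leq\,2R\sum_{j\leq 4c^2R^2}c\,j^{-1/2}\,\leq\,8c^2R^2\,.
\]
Put $\Delta(t)=\det(1+S(t))$. Both $|\Delta|$ and
$\|\Delta\cdot(1+S)^{-1}\|$ are at most $\exp\|S\|_1$
\cite[Ch.\ V, \S 5]{GK}. So $\Delta$ and $\Delta h$ are holomorphic on
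$|t|\leq R$ and bounded there by $c'\exp(8c^2R^2)$, with $c'$
independent of $R$. Since $\Delta(0)=1$, Jensen's formula gives
\[
\sT(h,R)\,\leq\,\max_{|t|=R}\,\log\max\{|\Delta|,|\Delta h|\}+O(1)
\,=\,O(R^2)\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\nabla_t=\nabla_0+t\phi$, $t\in\CC$, be flat connections on a
$C^\infty$ vector bundle $E$ of rank $r$ over $Y$. The resulting
holomorphic map $f:\CC\to\cM_Y(\GL(r,\CC))$ satisfies $\sT(f,R)=O(R^2)$.
\end{proposition}

\begin{proof}
Let $E_t$ be $E$ with the holomorphic structure $\nabla_t^{0,1}$, and
let $D_t=\nabla_t^{1,0}$. Choose an effective divisor $Z$ such that
$E_0(Z)$ is globally generated and $H^1(Y,E_0(Z))=0$. Put
$N=h^0(E_0(Z))$. Write $L^2_k$ for Sobolev spaces, and choose a
continuous linear map $\Pi:L^2_3(E(Z))\to\CC^N$ which is an isomorphism
on $H^0(Y,E_0(Z))$. The operator
\[
P_t=(\nabla_t^{0,1},\Pi)\,:\,L^2_3(E(Z))\,\too\,
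L^2_2(\Omega^{0,1}_Y\ox E(Z))\oplus\CC^N
\]
is invertible for $t=0$, and $P_0^{-1}P_t=1+tK$. By elliptic regularity
$K$ maps $L^2_3$ continuously to $L^2_4$. On a surface, the inclusion of
$L^2_4$ in $L^2_3$ has singular values $O(j^{-1/2})$ by Weyl's law. So
Lemma \ref{lem:resolvent} applies to $K$.

Let $e_1,\ldots,e_N$ be the standard basis of $\CC^N$, and put
\[
s_j(t)\,=\,P_t^{-1}(0,e_j)\,=\,(1+tK)^{-1}s_j(0)\,.
\]
For small $t$ these sections form a basis of $H^0(Y,E_t(Z))$ and
generate $E_t(Z)$. Since $L^2_3\subset C^1$, every component of the
first jet of $s_j(t)$ at a point of $Y$ is a meromorphic function of $t$
with characteristic $O(R^2)$. By \eqref{eq:alg}, it suffices to prove
that the coordinates of $f$ are algebraic over the field generated by
these functions and $t$.

Consider the scheme of finite type which parametrizes holomorphic
connections $(E',D')$ of rank $r$, with $E'(Z)$ globally generated and
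$H^1(Y,E'(Z))=0$, together with a basis $(s_j)$ of $H^0(Y,E'(Z))$. It
maps algebraically to the moduli space. The triples $(E_t,D_t,(s_j(t)))$
define a holomorphic map to it from a small disc. Let $V$ be the Zariski
closure of the image, an irreducible variety. Number the sections so
that $s_1(0),\ldots,s_r(0)$ is a frame of $E$ outside a finite set
containing $Z$. Choose a countably infinite set of points $y$ outside
this finite set, with a nonzero tangent vector at each.

The coefficients of $s_j(y)$ and of $(D's_j)(y)$ in the frame
$s_1(y),\ldots,s_r(y)$ are rational functions on $V$. At a very general
point of $V$ they are all defined, and their values determine the point.
Indeed, a rational function or rational one--form on $Y$ is determined
by infinitely many of its values, and the quotient
$\cO_Y^N\to E'(Z)$ and the connection are determined at the generic
point of $Y$. Hence $\CC(V)$ is algebraic over the field generated by
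these coefficients. Along the disc, the coefficients are rational in $t$
and in the first jets of the $s_j(t)$. This gives the required algebraic
relations for small $t$, and therefore for all $t$.
\end{proof}

\section{Torelli type theorems}\label{sec:torelli}

Let $F:\cM_X(G)\to\cM_Y(G')$ be a biholomorphism, and let $\widetilde F$
be as in Proposition \ref{prop:lift}. Lift $q_Y\circ\widetilde F$ to a
holomorphic map of universal covers
\[
\gamma\,:\,H^1(X,\CC)\ox\Lambda\,\too\,H^{0,1}(Y)\ox\Lambda'\,.
\]
Along a diagonal line $\ell$, expand $\gamma(\xi+t\theta)=\sum c_kt^k$.
Then
\begin{equation}\label{eq:area}
a_\ell(R)=\pi\sum_{k\geq1}k\|c_k\|^2R^{2k}\,,\qquad
\int_0^Ra_\ell(s)\,\frac{ds}{s}=\frac{\pi}{2}\sum_{k\geq1}\|c_k\|^2R^{2k}\,.
\end{equation}
In particular, the limits defining $\sigma(F)$ exist in $[0,\infty]$.
The complex linear extension of $\widetilde F_*$ will also be written
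$\widetilde F_*$.

\begin{lemma}\label{lem:affine}
If $\gamma$ is affine on every diagonal line, then
$\gamma(\xi)=(\widetilde F_*\xi)^{0,1}+\gamma(0)$ for all $\xi$.
\end{lemma}

\begin{proof}
The difference $h(\xi)=\gamma(\xi)-(\widetilde F_*\xi)^{0,1}$ is
periodic for the lattice in \eqref{eq:B}. Its second derivatives along
$H^{1,0}(X)\ox\Lambda$ vanish. So its first derivatives along this
subspace are holomorphic functions on the compact torus $J_X\ox\Lambda$,
and hence are constant. Now
\[
H^1(X,\CC)\,=\,H^{1,0}(X)\oplus\sqrt{-1}\,H^1(X,\RR)\,,
\]
and $h$ is bounded on $\sqrt{-1}\,H^1(X,\RR)\ox\Lambda$ by periodicity.
Thus $h$ has at most linear growth. It is affine by Liouville's theorem,
and being periodic it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell$ be a diagonal line. Apply Lemma \ref{lem:nev} to the finite
morphism $B_Y\to\cM_Y(G')$ and to $q_Y$. The flat K\"ahler form on
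$J_Y\ox\Lambda'$ is bounded by a multiple of any Fubini--Study form, so
\eqref{eq:area} gives
\[
\sum_{k\geq1}\|c_k\|^2R^{2k}\,=\,O(1+\sT(F\circ\ell,R))\,.
\]
By \eqref{eq:growth}, $c_k=0$ for all $k\geq1$. Hence $\gamma$ is
constant on every diagonal line.

Fix a reflection $s\in W$. Lemma \ref{lem:affine} and \eqref{eq:us} show
that $(u_s\eta)^{0,1}=0$ for all $\eta\in H^{1,0}(X)$. So $u_s$ is an
isomorphism of integral Hodge structures. The form
$\sqrt{-1}\,\omega(\eta,\overline\eta)$ is positive on $H^{1,0}$ for
both surfaces, so the sign in \eqref{eq:us} is $+$. Therefore $J_X$ and
$J_Y$ are isomorphic as principally polarized abelian varieties, and the
classical Torelli theorem gives $X\cong Y$.
\end{proof}

For a symplectic isomorphism $u:H_X\to H_Y$, the subspace
$u(H^{1,0}(X))$ is the graph of a linear map
$\Psi_u:H^{1,0}(Y)\to H^{0,1}(Y)$ of norm less than one. This is the
period point of $X$ in the bounded realization of Siegel space centered
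at $Y$, and
\begin{equation}\label{eq:d}
d(X,Y)\,=\,\min_u\ {\rm artanh}\,\|\Psi_u\|\,.
\end{equation}
The minimum exists because ${\rm Sp}(2g,\ZZ)$ acts properly
discontinuously.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Embed $G$ in some $\GL(r,\CC)$. A line $(E,D+t\theta)$ gives the flat
connections $D+\overline\partial_E+t\theta$ on the associated vector
bundle. Their pullbacks by a diffeomorphism $Y\to X$ are as in
Proposition \ref{prop:upper}. Part (1) follows from that proposition,
(c) and Lemma \ref{lem:nev}.

For (2), given an isomorphism $u:H_X\to H_Y$ with
$u^*\omega_Y=\pm\omega_X$, put
\[
\sigma(u)\,=\,\sup_{0\neq\eta\in H^{1,0}(X)}
\|(u\eta)^{0,1}\|^2/\|\eta\|^2\,.
\]
We have $\pm\|\eta\|^2=\|(u\eta)^{1,0}\|^2-\|(u\eta)^{0,1}\|^2$. For the
sign $+$ this gives $\sigma(u)=k^2/(1-k^2)$, where $k=\|\Psi_u\|$. For
the sign $-$, the map $u$ is symplectic as a map to $H_{\overline Y}$,
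and $H^{1,0}(\overline Y)=H^{0,1}(Y)$. In that case
$\sigma(u)=1/(1-k^2)$, with $k$ computed on $\overline Y$. So the least
value of $\sigma(u)$ is the right side of the formula in (2).

Let $F$ be a biholomorphism with $\sigma(F)<\infty$. By \eqref{eq:area},
$\gamma$ is affine on all diagonal lines. Lemma \ref{lem:affine} then
gives
\[
\sigma(F)\,=\,\sup_{0\neq\theta\in H^{1,0}(X)\ox\Lambda}
\|(\widetilde F_*\theta)^{0,1}\|^2/\|\theta\|^2\,.
\]
Choose a reflection $s$ with $\lambda_s$ of least length, and take
$\theta=\eta\ox\lambda_s$. By \eqref{eq:us},
$\sigma(F)\geq\sigma(u_s)$. Conversely, every $u$ as above is induced by
a diffeomorphism $Y\to X$. The corresponding isomonodromy map has
$\widetilde F_*=u\ox{\rm Id}$ and linear $\gamma$, so
$\sigma(F)=\sigma(u)$.
\end{proof}

\begin{remark}\label{rem:examples}
Condition \eqref{eq:growth} does not imply that $F$ is algebraic. For
$\GL(r,\CC)$, take a nonseparating simple loop $c$ and a holomorphic
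form $\eta\neq0$ with $\int_c\eta=0$. With $\rho$ the monodromy of $D$,
the map
\[
(E,D)\,\longmapsto\,(E,\ D+\det\rho(c)\cdot\eta\ox{\rm Id}_E)
\]
is a transcendental biholomorphism with characteristic $O(R)$ on every
line. For $\SL(r,\CC)$ one can use a twist as in \cite{Go}. Let $c$ be
an essential separating simple loop, and conjugate the restriction of
$\rho$ to one side of $c$ by the matrix
$\exp(\sin({\rm tr}\,\rho(c))\,\rho(c))$. This biholomorphism fixes
$A_X$ pointwise. It is not the identity, and it fixes the infinitely
many hypersurfaces ${\rm tr}\,\rho(c)\in\pi\ZZ$ pointwise, so it is not
algebraic.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} fails for abelian $G$. The variety $\cM_X(\CC^*)$
is the universal vector extension of $J_X$, and nonisomorphic curves can
have isomorphic unpolarized Jacobians \cite{Ho}.

For $G=G'=\SL(r,\CC)$ with $r\geq3$, it is enough that $F$ be a
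biholomorphism between the reduced singular loci satisfying
\eqref{eq:growth}. By \eqref{eq:norm}, the component of largest
dimension has normalization $\cM_X(\GL(r-1,\CC))$. Theorem
\ref{thm:main} applies to this space by Lemma \ref{lem:nev}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We first note that, for any connected reductive group $L$, the morphism
\begin{equation}\label{eq:alb}
\cM_X(L)\,\too\,J_X\ox\Hom(\CC^*,L/L_\der)
\end{equation}
is universal among rational maps to abelian varieties. It suffices to
see that its fibers are irreducible and unirational. After twisting by a
connection for the connected center of $L$, each fiber is the image of
the product of $\cM_X(L_\der)$ with an affine space. Stable bundles
admit connections \cite{Ra}, so $\cM_X(L_\der)$ is birational to an
affine bundle over the moduli space of topologically trivial
$L_\der$--bundles. That space is dominated by the moduli space for the
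simply connected cover, which is unirational \cite{KNR}.

The isomorphism of local rings extends to an isomorphism $U\to U'$ of
Zariski open neighborhoods. By Lemma \ref{lem:sigma} it preserves the
reducible loci. Choose a component of $\Sigma$ meeting $U$. It comes
from a maximal Levi subgroup $L\subset G$, and its image comes from a
maximal Levi subgroup $L'\subset G'$. The integer $n$ in \eqref{eq:n}
equals $2$ only if $g=2$ and $\dim\fn=1$, which the hypothesis excludes.
The codimension $2n-2$ is the same on both sides, so $n\geq3$ for $L'$
as well.

Along the part of $\Sigma^o$ belonging to $L$, the groups
$H^2(\Omega\setminus\Sigma,\QQ)$ in \eqref{eq:H2} form a local system of
rank one. Let $\widetilde\Omega$ be the preimage of $\Omega$ in
$\Hom(\Gamma,G)$. The computation of \eqref{eq:H2} shows that both
restriction maps
\[
H^2(\Omega\setminus\Sigma,\QQ)\,\longleftarrow\,
H^2_{G/Z(G)}(\widetilde\Omega,\QQ)\,\too\,
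H^2(B(Z_\rho/Z(G)),\QQ)
\]
are isomorphisms. So the stalk at $\rho$ is canonically the space of
rational characters of $Z_\rho/Z(G)$. An orientation of it amounts to a
choice of one of the two parabolic subgroups with Levi factor $L$. The
group $N_G(L)/L$ has order at most two, and a nontrivial element
interchanges these parabolic subgroups. By \eqref{eq:norm}, each
component of the orientation double cover is therefore an open subset of
$\cM_X(L)$.

The isomorphism $U\to U'$ respects these local systems, and an
isomorphism of finite \'etale covers is algebraic. We obtain a
birational map from $\cM_X(L)$ to $\cM_Y(L')$ which covers $U\to U'$. By
the universal property of \eqref{eq:alb}, the homomorphism
\[
J_X\ox\Hom(\CC^*,L/L_\der)\,\too\,J_X\ox\Hom(\CC^*,G/G_\der)
\]
is isomorphic to its analog for $Y$, $L'$ and $G'$. The map of lattices
has kernel $\ZZ$, so the identity component of the kernel of this
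homomorphism is $J_X$. Hence $J_X\cong J_Y$.

Up to automorphisms, an abelian variety has finitely many principal
polarizations \cite{NN}, and it has at most one if its Picard number is
one. The last assertion now follows from the classical Torelli theorem.
\end{proof}

\section{Curves of genus two}\label{sec:two}

In this section $X$ and $Y$ have genus two, and
$\cM_X=\cM_X(\SL(2,\CC))$.

\begin{theorem}\label{thm:two}
If $J_X\cong J_Y$ as unpolarized abelian varieties, then $\cM_X$ and
$\cM_Y$ have isomorphic local rings at the trivial connections.
Moreover, there exist singular points of $\cM_X$ and $\cM_Y$ with
isomorphic local rings if and only if the Kummer surfaces $J_X/\pm1$ and
$J_Y/\pm1$ are birational.
\end{theorem}

There are nonisomorphic curves of genus two with isomorphic Jacobians
\cite{Ho}. For such a pair, $\cM_X$ and $\cM_Y$ are not isomorphic, by
Theorem \ref{thm:main}, although the trivial connections have isomorphic
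Zariski neighborhoods.

The moduli space of semistable $\SL(2,\CC)$--bundles on $X$ is $\PP^3$,
and its strictly semistable locus is the Kummer quartic
$\cK\cong J_X/\pm1$ \cite{NR}. Fix a theta characteristic $\kappa$
without sections. The condition $H^0(X,E\ox\kappa)=0$ defines an affine
chart $\CC^3\subset\PP^3$ which contains the trivial bundle. Let
$z=(z_1,z_2,z_3)$ be affine coordinates on it, $p=(p_1,p_2,p_3)$ the
dual coordinates on the cotangent fibers, and $f(z)$ an equation of
$\cK$.

\begin{lemma}\label{lem:chart}
The connections whose bundle lies over this chart form an affine open
subset ${\rm Spec}\,\cA$ of $\cM_X$. Here $\cA\subset\CC[z,p]$ is the
graded algebra of those symmetric tensors which, near every smooth point
of $\cK$, lie in the algebra generated by the functions, the vector
fields tangent to $\cK$, and the tensors $fp_ip_j$. The zero section
meets the fiber over any point of $\cK$ in a singular point of $\cM_X$.
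Over the trivial bundle this point is the trivial connection.
\end{lemma}

\begin{proof}
A reducible connection of rank two has a semistable underlying bundle,
with the same class in $\PP^3$ as that of its semisimplification. So
these connections do form an open subset of $\cM_X$.

When $H^0(X,E\ox\kappa)=0$, the Szeg\H{o} kernel gives a canonical
connection on $E$, algebraic in families \cite{BZB}. We correct it by a
scalar one--form so that its determinant is trivial. It is invariant
under ${\rm Aut}(E)$. Hence it is reducible when $E$ is decomposable,
and trivial when $E$ is trivial. Subtracting it identifies connections
with traceless Higgs fields, that is, with points of the cotangent stack
of the stack of bundles. This stack is affine over the stack of bundles.
So our open set is the spectrum of a graded algebra, and outside $\cK$
it is the cotangent bundle of the chart.

At a smooth point $M\oplus M^{-1}$ of $\cK$ we have $h^1(M^{\pm2})=1$.
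By Luna's slice theorem, the stack of bundles is \'etale locally
$\CC^2\times[\CC^2/\CC^*]$. The last two coordinates $x,y$ have opposite
weights, and $\cK$ is given by $v=xy=0$. The cotangent stack of the
second factor has equation $xp_x=yp_y$, and its invariant functions are
generated by
\[
v\,,\qquad xp_x=vp_v\,,\qquad p_xp_y=vp_v^2\,.
\]
This proves the description away from the nodes of $\cK$.

The bundles over a node are self--extensions of one line bundle, and
they form a family of dimension one. The irreducible connections on a
fixed $E$ give a family in $\cM_X$ of dimension at most
$h^0(\ad(E)\ox K_X)-h^0(\ad(E))=3$. The reducible locus has dimension
four. So the fibers over the nodes have codimension at least two in the
normal sixfold $\cM_X$, and impose no further condition on functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The singular locus of $\cM_X$ is birational to $\cK\times\CC^2$. A
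Kummer surface is not uniruled, so the birational class of this product
determines that of $\cK$. This gives the ``only if'' statement.

Objects attached to $Y$ will carry a prime. Suppose that points
$o\in\cK$ and $o'\in\cK'$ of the two charts have isomorphic local rings
on the Kummer surfaces. Center the coordinates at these points. Let
$\cR$ be the localization of $\cA$ at the point of the zero section over
$o$, and define $\cR'$ likewise. Both remaining statements follow once
we prove that $\cR\cong\cR'$. The argument is in the spirit of the
Cremona equivalences of \cite{MP}: the fiber coordinates are used to
turn an \'etale map into a birational one.

Put $\cO=\CC[z]_{(z)}$. Lift the isomorphism $\cO'/(f')\to\cO/(f)$ to a
local homomorphism $\cO'\to\cO$, given by $z'\mapsto\varphi(z)$. We can
take $\varphi$ \'etale at $o$. This is automatic at a node, and at a
smooth point we add to $\varphi$ a suitable constant vector times $f$.
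Comparing multiplicities shows that $f'\circ\varphi$ generates $(f)$. So
$\varphi$ induces isomorphisms $\cO'/(f'^k)\to\cO/(f^k)$ for all $k$.

Let $e\geq2$ bound the degrees in $p$ and $p'$ of finite sets of
generators of $\cA$ and $\cA'$, and fix $N\geq e+3$. Lift the inverse of
the above isomorphism for $k=2N$ to $z\mapsto\psi(z')$. Then
\[
\psi(\varphi(z))\equiv z \pmod{f^{2N}}\,,\qquad
\varphi(\psi(z'))\equiv z' \pmod{f'^{2N}}\,,
\]
and $h=f\circ\psi$ generates $(f')$. By Lemma \ref{lem:chart}, the
cotangent lift $(z',p')\mapsto(\varphi(z),\,{}^td\varphi^{-1}p)$ defines
a local homomorphism $\varphi^\sharp:\cR'\to\cR$. Likewise $\psi$
defines $\psi^\sharp:\cR\to\cR'$.

Now regard $z$ and $z'$ as independent variables, and define
$p,p'\in\CC(z,z')^3$ by
\begin{equation}\label{eq:corr}
z'\,=\,\varphi(z)+f^Np\,,\qquad
z\,=\,\psi(z')-h^N\,d\psi\cdot{}^td\psi^{-1}\,p'\,,
\end{equation}
where $f$ is evaluated at $z$, and $h$ and $d\psi$ at $z'$. Then
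$\CC(z,p)=\CC(z,z')=\CC(z',p')$. So $\cR$ and $\cR'$ become subrings of
one field. We will show that they are equal.

Since $fp_i\in\cR$, the first equation gives $z'\equiv\varphi(z)$ modulo
$f^{N-1}\cR$. In particular $\cO'\subset\cR$. Taylor's formula gives
\[
\psi(z')-z\,\equiv\,f^N\,d\psi(\varphi(z))\,p \pmod{f^{2N-2}\cR}\,,
\]
and hence $h\in f\cdot(1+f^{N-2}\cR)$. Substituting in the second
equation of \eqref{eq:corr},
\[
p'\,\equiv\,{}^td\psi(\varphi(z))\,p\,\equiv\,{}^td\varphi^{-1}p
\pmod{f^{N-3}\cR}\,.
\]
Each generator $a$ of $\cA'$ has degree at most $e$ in $p'$, so
\[
a(z',p')-\varphi^\sharp(a)\,\in\,f^{N-2-e}\cR\,\subset\,f\cR\,.
\]
Thus $\cA'\subset\cR$, and this inclusion agrees with $\varphi^\sharp$
modulo the maximal ideal of $\cR$. It follows that $\cR'\subset\cR$.

In the other direction, $hp'_i\in\cR'$, so $z\equiv\psi(z')$ modulo
$h^{N-1}\cR'$. Hence $f\in h\cdot(1+h^{N-2}\cR')$, and
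\[
z'-\varphi(z)\,\equiv\,h^N\,{}^td\psi^{-1}p' \pmod{h^{2N-2}\cR'}\,.
\]
Therefore $p\equiv{}^td\psi^{-1}p'$ modulo $h^{N-3}\cR'$. Comparing with
$\psi^\sharp$ as before gives $\cR\subset\cR'$.
\end{proof}

\end{document}
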